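\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\DeclareMathOperator{\cost}{cost}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calC}{\mathcal{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Metric Perturbation Resilience by Gluing the Centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Makarychev and Makarychev (2016) proved that $2$-metric perturbation resilient clustering instances can be solved exactly in polynomial time for every natural center-based objective, including $k$-means, $k$-median, and $k$-center. We give a short, self-contained proof of their theorem. All center proximity inequalities are read off from one explicit perturbation, which is obtained by gluing the optimal centers into a single point. The optimal clustering then obeys a local rule on the edges of a minimum spanning tree, and one recurrence, the same for sum and maximum objectives, finds it.
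\end{abstract}

\section{Introduction}\label{sec:intro}

This paper gives a simpler proof that $2$-metric perturbation resilient clustering is solvable in polynomial time. Perturbation resilience goes back to Bilu and Linial~\cite{BL} and, for center-based clustering, to Awasthi, Blum, and Sheffet~\cite{ABS}. It describes inputs whose optimal solution survives moderate errors in the data.

An instance $((X,d),\calH,k)$ consists of a metric space on $n$ points, an objective $\calH$, and an integer $k\le n$. A \emph{clustering} is an unordered partition $\calC$ of $X$ into $k$ non-empty sets, and the task is to minimize $\calH(\calC;d)$. We work with \emph{natural center-based} objectives. They charge for opening a center in each cluster and for connecting each point to its center, and take the sum or the maximum of the charges (see Definition~\ref{def:natural}).

\begin{definition}\label{def:resilience}
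Let $\alpha\ge 1$. An instance $((X,d),\calH,k)$ is $\alpha$-metric perturbation resilient if one clustering $\calC$ is the unique minimizer of $\calH(\,\cdot\,;d')$ for every metric $d'$ on $X$ with $d/\alpha\le d'\le d$.
\end{definition}

The centers of $\calC$ need not be unique, and they may change with $d'$. (To treat perturbations $d\le d'\le \alpha d$ instead, replace $d$ by $\alpha d$.)

\paragraph{Known results.}
For perturbations that need not be metrics, exact algorithms were given for $\alpha=3$ by Awasthi, Blum, and Sheffet~\cite{ABS} and for $\alpha=1+\sqrt2$ by Balcan and Liang~\cite{BalcanLiang}. Balcan, Haghtalab, and White~\cite{BHW} reached $\alpha=2$ for $k$-center, and ruled out any smaller constant for that problem unless $NP=RP$. Makarychev and Makarychev~\cite{MM} introduced metric perturbation resilience and reached $\alpha=2$ for all natural center-based objectives; see also~\cite{AMM,MMchapter}. Chekuri and Gupta~\cite{CG} extended their argument to clustering with outliers. Under the stronger assumption $\alpha\ge 2+\sqrt3$, a shorter dynamic program suffices~\cite{ACMTW}.

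\paragraph{Our results.}
We prove the main theorem of~\cite{MM} in its full generality.

\begin{theorem}[Makarychev and Makarychev]\label{thm:main}
For every natural center-based objective $\calH$, the optimal clustering of a $2$-metric perturbation resilient instance $((X,d),\calH,k)$ can be computed in polynomial time.
\end{theorem}

The overall plan is due to~\cite{MM}: establish center proximity, pass to a minimum spanning tree, and use dynamic programming. We replace the two steps that account for most of the length of that proof.

The first is center proximity. The proof in~\cite{MM} assumes a violating pair, shortens one edge, and passes to the shortest path metric. It then bounds the distortion and proves, in a lemma with two cases, that two particular clusters keep their internal distances. We use a single metric that serves all pairs at once:
\[
d'(x,y)=\max\bigl\{d(x,y)/\alpha,\ \min\{d(x,y),\,r(x)+r(y)\}\bigr\},
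\]
where $r(x)$ is the distance from $x$ to its center. The distortion bound is built into the formula. Distances inside every cluster are preserved by one application of the triangle inequality, and center proximity follows by taking $y$ to be a center.

The second is the dynamic program. In~\cite{MM}, the tree is made binary with dummy vertices. The recurrence has four branches, some of which are dropped depending on where the center lies, and it subtracts opening costs that were counted more than once. We label each point by its center and impose one rule on each tree edge. A center is then just a point that is its own label, and it pays its opening cost itself. This gives a single recurrence with no dummy vertices and no subtraction, so it applies verbatim to maximum objectives.

The tools are standard. The inner minimum above is the usual quotient pseudometric for collapsing a set to a point (see~\cite{BBI}); to our knowledge, it has not been used to prove center proximity before. The edge rule is a contiguity constraint of the kind used in territory design~\cite{ZS}, and the recurrence is ordinary variable elimination~\cite{BB}. A dynamic program for connected $k$-median on non-binary trees, with several tables, appears in~\cite{ELRRS}. Our proof does not invoke any result from the works cited.

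\paragraph{Overview.}
Section~\ref{sec:prelim} describes solutions as labelings. Section~\ref{sec:proximity} proves center proximity, and Section~\ref{sec:algorithm} gives the algorithm and completes the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\oplus$ stands for either $+$ or $\max$. Both operations are commutative, associative, and non-decreasing in each argument.

\begin{definition}\label{def:natural}
An objective $\calH$ is natural center-based if there are real numbers $f_u$ and non-decreasing real functions $g_u$ ($u\in X$), computable in polynomial time, such that
\[
\calH(\{C_1,\dots,C_k\};d)=\min_{c_1\in C_1,\dots,c_k\in C_k}\ \bigoplus_{i=1}^k\Bigl(f_{c_i}\oplus\bigoplus_{u\in C_i}g_u(d(u,c_i))\Bigr).
\]
\end{definition}

A \emph{labeling} of a set $S\subseteq X$ is any map $\sigma:S\to X$. Its cost is
\[
\cost_d(\sigma)=\bigoplus_{u\in S}w(u,\sigma(u)),\qquad\text{where}\quad
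w(u,a)=\begin{cases} f_u\oplus g_u(0)&\text{if }a=u,\\ g_u(d(u,a))&\text{if }a\ne u.\end{cases}
\]
An \emph{assignment} is a labeling of $X$ that has exactly $k$ fixed points, called \emph{centers}, and maps every point to a center. Thus an assignment is a clustering together with a choice of a center in each cluster, and $\calH(\calC;d)$ is the least cost of an assignment with clustering $\calC$. In particular, an assignment of minimum cost, which we call \emph{optimal}, gives an optimal clustering. We need the usual Voronoi property.

\begin{lemma}\label{lem:voronoi}
Suppose that a metric $\delta$ has a unique optimal clustering, and let $\sigma$ be an optimal assignment for $\delta$. Then $\delta(u,\sigma(u))<\delta(u,c)$ for every point $u$ and every center $c\ne\sigma(u)$.
\end{lemma}

\begin{proof}
If $u$ is a center, the inequality reads $0<\delta(u,c)$. If it is not, relabeling $u$ with $c$ gives an assignment with a different clustering, and hence with a strictly larger cost. Only the term of $u$ has changed, and $g_u$ is non-decreasing, so $\delta(u,c)>\delta(u,\sigma(u))$.
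\end{proof}

\section{Center Proximity from a Single Perturbation}\label{sec:proximity}

Fix an $\alpha$-metric perturbation resilient instance with a natural center-based objective. Let $\calC$ be its optimal clustering, let $\sigma$ be an optimal assignment for $d$, and put $r(u)=d(u,\sigma(u))$. The two statements of this section correspond to Theorem~3.1 and Corollary~3.3 of~\cite{MM}.

\begin{theorem}\label{thm:proximity}
For every point $u$ and every center $c\ne\sigma(u)$, we have $d(u,c)>\alpha\, r(u)$.
\end{theorem}

\begin{proof}
Define
\[
q(x,y)=\min\{d(x,y),\,r(x)+r(y)\},\qquad d'(x,y)=\max\{d(x,y)/\alpha,\,q(x,y)\}.
\]
One may think of $q$ as the distance after all centers are glued together. Clearly, $d/\alpha\le d'\le d$.

We check that $d'$ is a metric. By Lemma~\ref{lem:voronoi}, $r(x)$ is the distance from $x$ to the nearest center, so $r(x)\le d(x,z)+r(z)$ for all $x,z$. Hence $q(x,z)+q(z,y)\ge r(x)+r(y)$ whenever at least one of the two minima is attained by its second term. Otherwise, $q(x,z)+q(z,y)=d(x,z)+d(z,y)\ge d(x,y)$. So $q$ is a pseudometric, and its maximum with the metric $d/\alpha$ is a metric.

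If $x$ and $y$ have the same center, then $d(x,y)\le r(x)+r(y)$, so $d'(x,y)=d(x,y)$. Therefore every assignment with clustering $\calC$ costs the same under $d'$ as under $d$. By resilience, $\calC$ is the unique optimal clustering for $d'$, and so $\sigma$ is optimal for $d'$. Applying Lemma~\ref{lem:voronoi} to $d'$ and using $r(c)=0$, we get
\[
r(u)=d'(u,\sigma(u))<d'(u,c)\le\max\{d(u,c)/\alpha,\ r(u)\}.
\]
Thus $d(u,c)/\alpha>r(u)$.
\end{proof}

\begin{corollary}\label{cor:separation}
If $\alpha=2$ and $\sigma(u)\ne\sigma(v)$, then $d(u,v)>\max\{r(u),r(v)\}$.
\end{corollary}

\begin{proof}
By symmetry, assume that $r(u)\ge r(v)$. Then $2r(u)<d(u,\sigma(v))\le d(u,v)+r(v)\le d(u,v)+r(u)$.
\end{proof}

\section{Clustering Algorithm}\label{sec:algorithm}

From now on, $\alpha=2$. The algorithm computes a minimum spanning tree $T$ of $(X,d)$ and returns the cheapest labeling with $k$ fixed points that obeys a rule on each edge of $T$. We state the rule in Section~\ref{sec:MST} and optimize over it in Section~\ref{sec:dynamic}.

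\subsection{Minimum Spanning Tree}\label{sec:MST}

Deleting an edge $uv$ splits $T$ into two components, the \emph{side of $u$} and the \emph{side of $v$}. We say that labels $a$ for $u$ and $b$ for $v$ are \emph{compatible} on $uv$ if
\[
a=b,\qquad\text{or}\qquad a\text{ lies on the side of }u\text{ and }b\text{ lies on the side of }v.
\]
A labeling of $S\subseteq X$ is \emph{admissible} if its labels are compatible on every edge of $T$ with both ends in $S$. The next lemma is an edge-by-edge form of~\cite[Lemma~4.1]{MM}.

\begin{lemma}\label{lem:tree}
The optimal assignment $\sigma$ is admissible. Every admissible labeling $\tau$ of $X$ with exactly $k$ fixed points is an assignment.
\end{lemma}

\begin{proof}
Suppose that $\sigma(u)$ and $\sigma(v)$ are not compatible on an edge $uv$. Then $\sigma(u)\ne\sigma(v)$ and, by symmetry, we may assume that $\sigma(u)$ lies on the side of $v$. Replacing $uv$ by the edge from $u$ to $\sigma(u)$ gives a spanning tree, so $d(u,v)\le r(u)$. This contradicts Corollary~\ref{cor:separation}.

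For the second claim, walk along $T$ from any point $u$ to $c=\tau(u)$. At each step $c$ lies on the side ahead, so compatibility passes the label $c$ to the next vertex. Hence $\tau(c)=c$.
\end{proof}

\subsection{Dynamic Programming}\label{sec:dynamic}

We remove leaves one at a time until a single vertex remains. Sides and compatibility always refer to the original tree $T$.

Each remaining vertex $u$ keeps a set $X_u\ni u$ and a table $D_u$. The sets $X_u$ partition $X$ into subtrees of $T$. For $a\in X$ and $0\le j\le k$, the entry $D_u(a,j)$ is the least cost of an admissible labeling of $X_u$ that gives $u$ the label $a$ and has exactly $j$ fixed points. It is $\infty$ if there is no such labeling. Initially $X_u=\{u\}$, and the finite entries are $D_u(u,1)=w(u,u)$ and $D_u(a,0)=w(u,a)$ for $a\ne u$.

To remove a leaf $v$ with neighbor $u$, replace $X_u$ by $X_u\cup X_v$ and $D_u$ by
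\begin{equation}\label{eq:dp}
D_u^{\mathrm{new}}(a,j)=\min\bigl\{D_u(a,i)\oplus D_v(b,j-i)\ :\ 0\le i\le j,\ \ a,b\text{ compatible on }uv\bigr\},
\end{equation}
where the minimum is over $i$ and $b$. This is correct because $uv$ is the only edge of $T$ between $X_u$ and $X_v$. Indeed, a labeling of $X_u\cup X_v$ is admissible exactly when its two restrictions are admissible and are compatible on $uv$. The numbers of fixed points add, and the costs combine by the non-decreasing operation $\oplus$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
When one vertex $u$ remains, we have $X_u=X$. Take a label $a$ minimizing $D_u(a,k)$ and trace back the minimizers in~\eqref{eq:dp}. This yields a cheapest admissible labeling $\tau$ of $X$ with exactly $k$ fixed points. By Lemma~\ref{lem:tree}, $\cost_d(\tau)\le\cost_d(\sigma)$ and $\tau$ is an assignment. So $\tau$ is optimal, and its clustering is $\calC$.

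The tree, the sides of its edges, and the values $w(u,a)$ are computed in polynomial time. Each of the $n-1$ removals fills $O(nk)$ entries, and each entry is a minimum of $O(nk)$ terms. The dynamic program therefore makes $O(n^3k^2)$ additions and comparisons, on numbers that are sums or maxima of at most $n$ values of $w$.
\end{proof}

\end{document}
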